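# Fixed points of big algebras and big algebras of symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Feigin–Frenkel–Rybnikov theorem on shift of argument algebras from simple Lie algebras to principal periodic gradings, which include all quasi-split symmetric pairs. For every non-resonant irreducible representation of the fixed subalgebra, the twisted big algebra is the ring of functions on equivariant opers with semisimple monodromy, and the representation is a free module over it. We use this to describe the fixed-point schemes of Hausel's big algebras for all highest weights. For each involution coming from a real structure, the coinvariant algebra is either torsion, or free with an explicit Poincaré polynomial. In simply laced types, every free one is itself the big algebra of a quasi-split symmetric pair, for a representation with infinitesimal character conjugate to $(\lambda+\rho)/2$.

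## 1. Introduction

### 1.1. The problem and previous results

Let $\mathfrak g$ be a complex simple Lie algebra, $G$ its adjoint group, and $\mathfrak c=\mathfrak g/\!/G$. Hausel [H1] attaches to each irreducible representation $V_\lambda$ a commutative graded algebra
$$\mathcal B^\lambda\subset(\mathbb C[\mathfrak g]\otimes\operatorname{End}V_\lambda)^G,$$
called its *big algebra*. Its value at $\chi\in\mathfrak g$ is the image of the quantum shift of argument algebra. Feigin, Frenkel and Rybnikov [FFR] proved that for regular $\chi$ this algebra acts cyclically, and that its spectrum consists of monodromy-free opers for the Langlands dual Lie algebra.

Fix $m\ge1$, put $\zeta=e^{2\pi i/m}$, and let $\eta$ be a pinned automorphism with $\eta^m=1$. If $\eta\lambda=\lambda$, then $\eta$ acts on $V_\lambda$ fixing the highest vector, and
$$\iota(F)(\chi)=\eta\,F(\zeta\eta^{-1}\chi)\,\eta^{-1}$$
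is an automorphism of $\mathcal B^\lambda$. Its fixed-point scheme is the spectrum of the *coinvariant algebra* $\mathcal B^\lambda_\iota=\mathcal B^\lambda/(F-\iota F)$. For $m=2$ these are the involutions attached to real structures of the dual group. The problem, posed in [H2] and [E1], is to identify $\mathcal B^\lambda_\iota$ and to decide when it is free over its base.

The following was known.

- Elkner [E1] solved the problem for $m=2$ and **minuscule** $\lambda$. For $\eta=1$ he showed that $\mathcal B^\lambda_\iota$ is free exactly when the Dynkin polynomial satisfies $\mathcal D^\lambda(-1)\ne0$, and that its Poincaré polynomial is then Hausel's $\mathcal D^\lambda_{\rm ev}$.
- In [E2] he described the torsion-free quotients of the coinvariants of the smaller *medium* algebras, excluding certain cases in type $A_{2k}$. He conjectured a relation between these and medium algebras of quasi-split symmetric pairs.
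- Zveryk [Z] treated the action of $\eta$ alone on big algebras.
- Vicedo and Young [VY] constructed twisted shift of argument algebras and asked for a description of their spectra by opers. Lacroix and Vicedo [LV] made a conjecture of this kind for models with regular singularities.

### 1.2. Notation

Write $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$, and let $(e,2\rho^\vee,f)$ be the principal triple of the pinning. *Height* means $\rho^\vee$-weight. We identify $\mathfrak g$ with $\mathfrak g^*$ by $(a,b)=\frac12\operatorname{tr}(\operatorname{ad}a\operatorname{ad}b)$. Put
$$\theta=\eta\circ\operatorname{Ad}\rho^\vee(\zeta^{-1}),\qquad \mathfrak g_k=\ker(\theta-\zeta^k).$$
For $m=2$ these are the quasi-split involutions. The reductive algebra $\mathfrak g_0$ has Cartan subalgebra $\mathfrak h_0=\mathfrak h^\eta$. Let $\Delta_0^+$ be its positive roots, $\rho_0$ their half-sum, and $\ell=|\Delta_0^+|$. We identify $\mathfrak h_0^*=(\mathfrak h^*)^\eta$.

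Let $\mathfrak s=(f+\mathfrak g^e)\cap\mathfrak g_1$ and $R=\mathbb C[\mathfrak s]$. By Kostant's section theorem, $R=\mathbb C[\mathfrak c]_\iota$. Every regular semisimple element of $\mathfrak g_1$ is conjugate into $\mathfrak s$ under the connected group $G_0$ of $\mathfrak g_0$ [P].

Let $\check{\mathfrak g}=\check{\mathfrak n}_-\oplus\mathfrak h^*\oplus\check{\mathfrak n}$ be the dual Lie algebra, with principal triple $(p,2\rho,p_1)$. Extend $p_1$ to a basis $p_1,\dots,p_r$ of its centralizer, with $p_i$ of height $1-d_i$ and $\eta p_i=\epsilon_ip_i$. Define coordinates on $\mathfrak c=\mathfrak h^*/W$ by $P_i(p+\sum c_jp_j)=c_i$.

For $\Lambda\in\mathfrak h_0^*$ put
$$\check\theta_\Lambda=\eta\circ\exp(2\pi i\operatorname{ad}\Lambda/m)\in\operatorname{Aut}\check{\mathfrak g}.$$
Let $\Sigma^+_\Lambda$ be the positive roots of its fixed subalgebra, that is, the weights of $\mathfrak h_0^*$ on $\check{\mathfrak n}^{\check\theta_\Lambda}$. Since $\eta^m=1$, each $\gamma\in\Sigma_\Lambda^+$ has $\gamma(\Lambda)\in\mathbb Z$.

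An *equivariant oper* is a connection
$$\nabla=z\partial_z+p+u(z),\qquad u(z)=\sum_iu_i(z)p_i,\qquad u(\zeta z)=\eta\,u(z),\tag{1}$$
where the $u_i$ are power series. Call it *log-free* if a formal gauge transformation equal to $1$ at $z=0$ takes it to $z\partial_z+p+u(0)$. For semisimple $p+u(0)$, this means that the monodromy is semisimple.

Let $X_\Lambda$ be the scheme of log-free equivariant opers with $u_i(0)=P_i(\Lambda)$ and $\deg u_i\le d_i$. The coefficients of $z^{d_i}$ in the $u_i$ define a map $X_\Lambda\to\operatorname{Spec}R$.

### 1.3. Results

Let $V$ be a finite-dimensional irreducible $\mathfrak g_0$-module with highest weight $\mu$. In §3 we define a commutative graded algebra
$$\mathcal B_\theta(V)\subset(\mathbb C[\mathfrak g_1]\otimes\operatorname{End}V)^{G_0}.$$
Up to normalization, its values are the images of the algebras of [VY]. For $m=1$ it is $\mathcal B^\mu$.

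Put $\Lambda=m(\mu+\rho_0)$. Call $V$ **non-resonant** if $|\Sigma_\Lambda^+|=\ell$. For $\eta=1$ this says that the only roots of $\mathfrak g$ that are integral for $\mu+\rho_0$ are those of $\mathfrak g_0$.

**Theorem A.** *Let $V$ be non-resonant.*

1. *There is a graded isomorphism $\mathcal B_\theta(V)\cong\mathbb C[X_\Lambda]$. This ring is a complete intersection, free over $R$ with Poincaré polynomial*
$$\mathcal P_\Lambda(q)=\frac{\prod_{\gamma\in\Sigma_\Lambda^+}(1-q^{\gamma(\Lambda)})}{\prod_{\gamma\in\Sigma_\rho^+}(1-q^{\gamma(\rho)})}.$$
2. *$R\otimes V$ is a free $\mathcal B_\theta(V)$-module, of rank $c=\dim V/\mathcal P_\Lambda(1)$.*
3. *For every $\chi\in\mathfrak s$, the joint eigenvalues on $V$ are the points of $X_\Lambda$ over $\chi$. Every joint eigenspace has dimension exactly $c$.*

For $m=1$ every $V$ is non-resonant and $c=1$, so we recover the theorem of [FFR]. For $(\mathfrak{sl}_n,\mathfrak{so}_n)$ the integrable system is the quantum Manakov top. Theorem A covers every irreducible representation when $n$ is odd, and every spinorial one when $n$ is even.

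Let $V_\lambda(k)$ be the sum of the weight spaces lying $k$ simple roots below $\lambda$, and put
$$\tau_\lambda=\sum_k\zeta^k\operatorname{tr}(\eta\mid V_\lambda(k)).$$
For $\eta=1$ this is $\mathcal D^\lambda(\zeta)$.

**Theorem B.** *Let $\lambda$ be any dominant integral weight fixed by $\eta$.*

1. *$\mathcal B^\lambda_\iota\cong\mathbb C[X_{\lambda+\rho}]$.*
2. *We have $|\Sigma^+_{\lambda+\rho}|\ge\ell$, with equality if and only if $\tau_\lambda\neq0$. In that case $\mathcal B_\iota^\lambda$ is a complete intersection, free over $R$ with Poincaré polynomial $\mathcal P_{\lambda+\rho}$. For $m=2$ its rank is $\tau_\lambda$.*
3. *The support of $\mathcal B^\lambda_\iota$ in $\mathfrak c$ lies in the image of the $\zeta$-eigenspace of $\check\theta_{\lambda+\rho}$.*
4. *If $\tau_\lambda=0$, the support contains no regular semisimple point. For $m=2$, the algebra $\mathcal B^\lambda_\iota$ is then a torsion $R$-module.*

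For $m=2$ and $\eta=1$ we have $\mathcal P_{\lambda+\rho}=\mathcal D^\lambda_{\rm ev}$. So Elkner's freeness criterion and Poincaré polynomial formula hold for all highest weights.

**Theorem C.** *Let $\lambda$ be as in Theorem B, and assume one of the following.*

- *(i) $\mathfrak g$ is simply laced, $m=2$, and $\mathcal B_\iota^\lambda$ is free over $R$.*
- *(ii) $\eta=1$, and $\{\alpha: m\mid\langle\lambda+\rho,\alpha^\vee\rangle\}$ is $W$-conjugate to $\Delta_0$.*

*Then there is $w\in W^\eta$ such that $\mu=w(\lambda+\rho)/m-\rho_0$ is the highest weight of a non-resonant $\mathfrak g_0$-module $V$, and*
$$\mathcal B^\lambda_\iota\;\cong\;\mathcal B_\theta(V)$$
*as graded $R$-algebras.*

Thus the relation with symmetric pairs that [E2] conjectures for medium algebras has a counterpart for big algebras. It involves a $\rho$-shift, which brings in nonlinear covers of real groups (§7).

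Theorem C does not cover all free cases in non-simply-laced types. We also do not prove that the bound in Theorem B(3) is sharp.

### 1.4. Method

The proof in [FFR] detects the socle of the algebra using powers of $f$. For $m>1$ the element $f$ does not act on $V$, and $V$ need not be cyclic.

We instead realize $R\otimes V$ as a quotient of a Drinfeld–Sokolov reduction $\Psi$. This step is modelled on Frenkel–Gaitsgory [FG]; compare also [AF, KW]. The main new step is a growth estimate which forces the Miura map to be injective on $\Psi$. Then $\Psi$ is a maximal Cohen–Macaulay module on a smooth space of opers, and hence free.

## 2. Equivariant opers

Write $u_i(z)=\sum_{n\ge0}u_{i,n}z^n$. Equivariance says that only the pairs $(i,n)$ with $\zeta^n=\epsilon_i$ occur. Let $Z$ be the polynomial ring on these $u_{i,n}$, graded by $n$. Put
$$Z_\Lambda=Z/(u_{i,0}-P_i(\Lambda)),\qquad Z^+=\mathbb C[u_{i,n}:n\ge d_i],\qquad J=(u_{i,n}:n>d_i).$$
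The map $u_{i,d_i}\mapsto P_i$ identifies $Z^+/J$ with $R$. We call the $u_{i,n}$ with $0<n<d_i$ the *low variables*.

Let $f_i\in\mathfrak g$ be the gradient of $P_i$ at $f$. By Kostant, the $f_i$ form a basis of $\mathfrak g^f$. Moreover $f_i$ has height $1-d_i$, and $\eta f_i=\epsilon_i^{-1}f_i$.

**Lemma 2.1.** *There are $\ell$ low variables. Their degrees are the heights of the roots in $\Delta_0^+$, and also the numbers $\gamma(\rho)$ for $\gamma\in\Sigma_\rho^+$.*

*Proof.* The vectors $(\operatorname{ad}e)^{d_i-1-n}f_i$ with $0<n<d_i$ form a basis of $\mathfrak n_-$. They have height $-n$ and $\theta$-eigenvalue $\epsilon_i^{-1}\zeta^n$. Likewise the vectors $(\operatorname{ad}p)^{d_i-1-n}p_i$ form a basis of $\check{\mathfrak n}_-$, with height $-n$ and $\check\theta_\rho$-eigenvalue $\epsilon_i\zeta^{-n}$. ∎

Let $\pi$ be the graded ring of functions on series $b(z)\in z\mathfrak h^*[[z]]$ with $b(\zeta z)=\eta b(z)$. The span of the $p_i$ is isomorphic to $\mathfrak h^*$ as an $\eta$-module. Hence $\pi$ and $Z_\Lambda$ have the same Hilbert series $H(q)$, which converges for $0<q<1$.

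A unique gauge transformation in $\check N_-[[z]]$ brings $z\partial_z+p+\Lambda+b(z)$ to the form (1). This defines the graded *Miura homomorphism*
$$M_\Lambda:Z\to Z_\Lambda\to\pi.$$
Call $\Lambda$ *positive* if $\gamma(\Lambda)>0$ for all $\gamma\in\Sigma^+_\Lambda$.

**Lemma 2.2.**

(a) *For any $\Lambda$, the Hilbert series of $M_\Lambda(Z)$ is coefficientwise at least*
$$H(q)\prod_{\gamma\in\Sigma_\Lambda^+,\ \gamma(\Lambda)>0}(1-q^{\gamma(\Lambda)}).$$

(b) *Let $\Lambda$ be positive. Then $\Lambda$ is regular, and the log-free opers are cut out in $\operatorname{Spec}Z_\Lambda$ by $I_\Lambda=\ker M_\Lambda$. This ideal is generated by homogeneous elements of degrees $\gamma(\Lambda)$, $\gamma\in\Sigma_\Lambda^+$, whose linear parts are linearly independent. In particular $Z_\Lambda/I_\Lambda$ is a polynomial ring.*

*Proof.* A superscript $(n)$ denotes the $\zeta^n$-eigenspace of $\eta$. Let $n\ge1$. A vector of $\check{\mathfrak g}^{(n)}$ killed by $n+\operatorname{ad}\Lambda$ is fixed by $\check\theta_\Lambda$. So the kernel of $n+\operatorname{ad}\Lambda$ on $\check{\mathfrak n}_-^{(n)}$ has dimension
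$$k_n=\#\{\gamma\in\Sigma_\Lambda^+:\gamma(\Lambda)=n\}.$$
If $\Lambda$ is positive, this operator is invertible on $\check{\mathfrak b}^{(n)}$, where $\check{\mathfrak b}=\mathfrak h^*\oplus\check{\mathfrak n}$.

(a) Suppose that the differential of the Miura map at $b=0$ kills $b_nz^n$. Then $b_nz^n$ is an infinitesimal gauge transformation:
$$b_n=(n+\operatorname{ad}(p+\Lambda))y,\qquad y\in\check{\mathfrak n}_-^{(n)}.$$
Such $y$ lie in the kernel of $n+\operatorname{ad}(p+\Lambda)$ on $(\check{\mathfrak g}/\check{\mathfrak b})^{(n)}$. This operator is triangular with diagonal part $n+\operatorname{ad}\Lambda$. So the differential has corank at most $k_n$ in degree $n$. Elements with independent linear parts are algebraically independent, which gives (a).

(b) Every positive root of $\check{\mathfrak g}$ restricts on $\mathfrak h_0^*$ to a positive multiple of a positive root of $\check{\mathfrak g}^\eta$. If the latter vanished on $\Lambda$, it would belong to $\Sigma_\Lambda^+$, contradicting positivity. So $\Lambda$ is regular.

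It follows that $a_0=p+u(0)$ is conjugate to $\Lambda$. Indeed, a unique element of $\check N_-$ takes $a_0$ to $p+\Lambda$, and a unique element of $\check N$ takes this to $\Lambda$. By uniqueness both are $\eta$-fixed.

Work over any commutative $\mathbb C$-algebra. Successive gauge transformations $\exp(z^ny_n)$, with $y_n$ uniquely determined in $(n+\operatorname{ad}a_0)\check{\mathfrak g}^{(n)}$, bring (1) to the normal form
$$z\partial_z+a_0+r(z),\qquad r(z)=\sum_{n\ge1} r_nz^n,\qquad r_n\in\ker\big(n+\operatorname{ad}a_0\mid\check{\mathfrak g}^{(n)}\big).\tag{2}$$
The $k_n$ coordinates of $r_n$ are homogeneous elements of $Z_\Lambda$ of degree $n$. Let $I$ be the ideal they generate.

If $r=0$, the oper is log-free, and the gauge transformation can be taken equivariant. Conversely, suppose that $g\equiv1\pmod z$ takes (2) to $z\partial_z+a_0$. In the adjoint representation this reads $\delta g=gr$, where $\delta=z\partial_z+[a_0,\cdot\,]$. The derivation $\delta$ is semisimple on each power of $z$, and it kills $r$. Projecting to $\ker\delta$ gives $0=g^0r$ with $g^0\equiv1\pmod z$. Hence $r=0$, and $I$ defines the log-free locus.

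The linear part of $r_n$ is the class of $\sum_iu_{i,n}p_i$ in the cokernel of $n+\operatorname{ad}a_0$. We have $\check{\mathfrak g}=[p,\check{\mathfrak g}]\oplus\bigoplus\mathbb Cp_i$, and $n+\operatorname{ad}u(0)$ does not raise height. By induction on height, the $p_i$ span this cokernel. So the linear parts are independent, and $Z_\Lambda/I$ is a polynomial ring with $k_n$ fewer generators in degree $n$.

The connection $z\partial_z+p+\Lambda+b(z)$ is log-free, because $n+\operatorname{ad}(p+\Lambda)$ is invertible on $\check{\mathfrak b}^{(n)}$. Thus $M_\Lambda$ factors through $Z_\Lambda/I$. By the corank bound in (a), it sends the generators of this ring to elements with independent linear parts. So it is injective on $Z_\Lambda/I$. ∎

**Lemma 2.3.** *Let $\Lambda$ be positive, and let $\beta$ be the $\eta$-average of an element of the root lattice of $\mathfrak g$. Suppose that $\Lambda'=\Lambda-m\beta$ lies in $W\Lambda$. Then $\Sigma^+_{\Lambda'}=\Sigma^+_\Lambda$, and $\Lambda'$ is positive only if $\beta=0$.*

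*Proof.* Let $\check G_{sc}$ be the simply connected group of $\check{\mathfrak g}$. The cocharacter lattice of its maximal torus $\check T$ is the root lattice of $\mathfrak g$. In $\check G_{sc}\rtimes\langle\eta\rangle$ put $s=\exp(2\pi i\Lambda/m)\eta$, and define $s'$ in the same way from $\Lambda'$.

Modulo the root lattice, $\beta$ lies in $(1-\eta)\mathfrak h^*$. So $s'=t_0st_0^{-1}$ for some $t_0\in\check T$. This proves the first claim.

Write $\Lambda'=w\Lambda$. Since $\Lambda$ is regular, $w$ commutes with $\eta$, and so it has an $\eta$-fixed representative $\dot w$. Then $t_0^{-1}\dot w$ centralizes $s$. This centralizer is connected by Steinberg's theorem [St, §8]. So $w$ acts on $\mathfrak h_0^*$ through the Weyl group of $\Sigma_\Lambda$. An orbit of that group contains at most one strictly dominant element. ∎

## 3. The twisted big algebra

Let $L$ be spanned by the elements $at^n$ with $n\in\frac1m\mathbb Z$ and $\eta a=e^{2\pi in}a$. We use its central extension at the critical level:
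$$[at^k,bt^n]=[a,b]t^{k+n}-k\,\delta_{k+n,0}(a,b).$$
Grade $L$ by
$$\deg(at^n)=mn+(m-1)\operatorname{ht}a.$$
Setting $t=1$ identifies $L_k$ with $\mathfrak g_k$. We write $L\mathfrak a$, $L_{<0}\mathfrak a$, and so on, for the parts with values in a subalgebra $\mathfrak a$.

Put $x=(1-\frac1m)\rho^\vee$, and define a character of $\mathfrak g_0$ by
$$\kappa(a)=\tfrac12\sum_{k=1}^{m-1}\big(\tfrac12-\tfrac km\big)\operatorname{tr}(\operatorname{ad}a\mid\mathfrak g_k).$$
The map $a\mapsto at^n+(x,a)+\kappa(a)$, where $at^n\in L_0$, embeds $\mathfrak g_0$ in the central extension. Use it to let $L_0$ act on $V$. Let $L_{>0}$ act by zero, and form the induced module
$$\mathbb V=U(L_{<0})\otimes V.$$
This is an $\eta$-twisted module over the critical affine vertex algebra $V_{\rm crit}$.

By the Feigin–Frenkel theorem [FF, F], the centre $\mathfrak z$ of $V_{\rm crit}$ is the ring of functions on opers $\partial_t+p+\sum S_i(t)p_i$, compatibly with $\eta$. The generator $S_i$ has conformal weight $d_i$ and PBW symbol $P_i$.

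Substitute $t^{1/m}=z/m$ and gauge by $(mt)^{-\rho}$. Then gauge by a constant element of $\exp(\mathbb Cp_1)$ to remove the term $m\rho$. The oper takes the form (1), with
$$u_i(z)=(mt)^{d_i}S_i(t)+\text{constant}.\tag{3}$$
The same substitution and the first gauge transformation send
$$\partial_t+p+\mathbf b(t)\quad\text{to}\quad z\partial_z+p+m\rho+mt\,\mathbf b(t).\tag{4}$$

Through (3), $Z$ acts on $\mathbb V$ by module endomorphisms, and $u_{i,n}$ has degree $-n$.

Each $\chi\in\mathfrak g_1$ defines a character of $L_{<0}$, equal to $(\chi,\cdot)$ on $L_{-1}$ and zero in lower degrees. This gives a map
$$\operatorname{ev}:\mathbb V\to\mathbb C[\mathfrak g_1]\otimes V.$$
For $F\in Z$ there is a unique $\bar F\in(\mathbb C[\mathfrak g_1]\otimes\operatorname{End}V)^{G_0}$ with $\operatorname{ev}\circ F=\bar F\circ\operatorname{ev}$.

**Definition.** $\mathcal B_\theta(V)$ is the image of the homomorphism $F\mapsto\bar F$.

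For $m=1$ this is the usual construction of the big algebra from the Feigin–Frenkel centre.

**Lemma 3.1.** *The element $\bar u_{i,n}$ is homogeneous of degree $n$. It is zero for $n>d_i$, and $\bar u_{i,d_i}=P_i\cdot\mathrm{id}$. Restriction to $\mathfrak s$ embeds $\mathcal B_\theta(V)$ in $R\otimes\operatorname{End}V$.*

*Proof.* For $v\in V$, the vector $u_{i,n}v$ has degree $-n$ and PBW length at most $d_i$. In degree $-n$, the map $\operatorname{ev}$ sees only products of $n$ elements of $L_{-1}$. This gives homogeneity and the vanishing. For $n=d_i$ only the symbol $P_i$ contributes, and the powers of $m$ in (3) cancel.

Finally, $\mathfrak g_1=[\mathfrak g_0,f]\oplus(\mathfrak g^e\cap\mathfrak g_1)$, so $G_0\cdot\mathfrak s$ is dense in $\mathfrak g_1$. ∎

## 4. Drinfeld–Sokolov reduction

### 4.1. Results used

Let $C=V_{\rm crit}\otimes\mathcal F$ be the BRST complex, where $\mathcal F$ is generated by fermions $\psi_\alpha,\psi^*_\alpha$ for $\alpha>0$. Upper indices denote ghost number. The differential is $Q=Q_0+Q_1$. Here $Q_0$ is the standard semi-infinite differential, and $Q_1$ comes from the character $at^n\mapsto\delta_{n,-1}(f,a)$. Put $\mathfrak b_-=\mathfrak n_-\oplus\mathfrak h$.

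We use three standard facts. See [FF], [FB, Chapters 15, 16, 18] and [F, Chapter 8]; for the comparison with the Wakimoto realization see also [ACL].

**(F1)** There are currents $\hat a=a+(\text{fermion bilinear})$, for $a\in\mathfrak b_-$, which satisfy the loop algebra relations with no central term. Their brackets with the $\psi^*$ are linear in the $\psi^*$. For $h\in\mathfrak h$,
$$\hat h=h+\sum_{\alpha>0}\alpha(h):\!\psi_\alpha\psi_\alpha^*\!:.$$
The vertex subalgebra $C_-$ generated by the $\hat a$ and the $\psi^*$ is stable under $Q_0$ and $Q_1$. We have $Q_1\psi^*=0$ and $Q_1\hat a=\pm\sum_\alpha([f,a],e_\alpha)\psi_\alpha^*$.

**(F2)** The inclusions induce vertex algebra isomorphisms $\mathfrak z\cong H(C)\cong\ker(Q\mid C_-^0)$. Let $\hat S_i\in C^0_-$ correspond to $S_i$. It has conformal weight $d_i$, where $\hat a$ has weight $1-\operatorname{ht}a$. Its component of lowest height is a nonzero multiple of $\hat f_i$.

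**(F3)** The height-zero components of the $\hat S_i$ are given by the Miura transformation. That is, they are the coefficients of the canonical form of $\partial_t+p+\mathbf b(t)$, where $\langle \mathbf b(t),h\rangle=\hat h(t)$.

All of this is compatible with $\eta$.

### 4.2. The module $\Psi$

Choose a homogeneous weight basis $\{y\}$ of $L\mathfrak n$, with fermion modes $\psi_y$ and dual modes $\psi_y^*$. Let $\mathcal F_\theta$ be the twisted Fock module whose vacuum $|0\rangle$ is killed by $\psi_y$ for $\deg y\ge0$, and by $\psi_y^*$ for $\deg y<0$.

Then $\mathbb V\otimes\mathcal F_\theta$ is an $\eta$-twisted $C$-module. On it $Q^2=0$ and $[Q,A_{(n)}]=(QA)_{(n)}$. Explicitly,
$$Q=\sum_y(y-f(y))\otimes\psi^*_y+1\otimes Q'.\tag{5}$$
Here $Q'$ is the purely fermionic term. The functional $f(\cdot)$ is $(f,\cdot)$ on $L_{-1}$ and zero in all other degrees.

Give $\psi_y$ the degree and height of $y$, and give $\psi^*_y$ the opposite ones. Let $v_\mu\otimes|0\rangle$ have degree, height and ghost number zero, where $v_\mu$ is the highest vector. All degrees in $\mathbb V\otimes\mathcal F_\theta$ are then $\le0$, and the degree-zero part is $V\otimes\bigwedge(L_0\mathfrak n)^*$.

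The operator $Q_0$ has degree and height $0$, while $Q_1$ has degree $1$ and height $-1$. So $Q$ preserves the *energy*
$$E=-\deg-\operatorname{ht}.$$

Let $D$ be the $C_-$-submodule generated by $V\otimes|0\rangle$. By (F1) and the PBW theorem,
$$D\cong U(L_{<0}\mathfrak b_-)\otimes\textstyle\bigwedge(L_{\ge0}\mathfrak n)^*\otimes V,$$
where the first factor acts through the currents $\hat a$ and the dual is the graded dual. The PBW monomials are independent because the leading term of $\hat a$, for the PBW filtration of $\mathbb V$, is $a$.

Now $Q_1$ kills $V\otimes|0\rangle$, and $Q_0$ maps it into the degree-zero part, which lies in $D$. So $D$ is stable under $Q_0$ and $Q_1$. All the generating modes have positive energy, so the energy spaces of $D$ are finite-dimensional. Put
$$\Psi=\ker(Q\mid D^0).$$

Let $Z$ act on $D$ by (3), with $\hat S_i$ in place of $S_i$. By (F2), these operators commute with each other and with $Q$. The energy of a mode is $m$ times its conformal weight, so $u_{i,n}$ has energy $n$. Thus $\Psi$, graded by energy, is a graded $Z$-module.

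**Proposition 4.1.** *$\Psi$ is free over $Z^+$. It has a homogeneous basis $\{\tilde v\}$, indexed by a weight basis $\{v\}$ of $V$, with $\tilde v=v+(\text{terms of greater height})$.*

*Proof.* Filter $D$ by the number of modes applied to $V$. On the associated graded space, $Q_1$ is the derivation induced by the maps
$$L_{-k-1}\mathfrak b_-\to(L_k\mathfrak n)^*\cong\mathfrak n_-\cap\mathfrak g_{-k}\qquad(k\ge0)$$
given by $\pm\operatorname{ad}f$. These maps are surjective, with total kernel $L_{<0}\mathfrak g^f$. By the polynomial Poincaré lemma, $H(D,Q_1)$ is concentrated in ghost number zero, where it equals $U(L_{<0}\mathfrak g^f)\otimes V$.

The height filtration is finite in each energy, so its spectral sequence converges. It shows that the lowest-height components of the elements of $\Psi$ span exactly $U(L_{<0}\mathfrak g^f)\otimes V$. In particular the lifts $\tilde v$ exist.

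By (F2), the lowest-height component of the operator $u_{i,n}$, for $n\ge d_i$, is a nonzero multiple of the mode of $\hat f_i$ of degree $d_i-1-n$. These modes form a basis of the abelian Lie algebra $L_{<0}\mathfrak g^f$. Hence the monomials of $Z^+$ applied to the $\tilde v$ form a basis of $\Psi$. ∎

By Lemma 2.1, the Hilbert series of $\Psi$ is
$$H_\Psi(q)=H_V(q)\,H(q)\prod_{\alpha\in\Delta_0^+}(1-q^{\operatorname{ht}\alpha}),\tag{6}$$
where $H_V$ is a polynomial with $H_V(1)=\dim V$.

**Proposition 4.2.** *There is an isomorphism of $Z$-modules $\Psi/J\Psi\cong R\otimes V$, where $Z$ acts on the right side through $\mathcal B_\theta(V)$.*

*Proof.* Let $\langle0|$ be the functional on $\mathcal F_\theta$ that takes the coefficient of the vacuum. Define
$$\phi:\mathbb V\otimes\mathcal F_\theta\to R\otimes V,\qquad \phi(\xi\otimes\omega)=\langle0|\omega\rangle\,\operatorname{ev}(\xi)|_{\mathfrak s}.$$

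We check from (5) that $\phi\circ Q=0$.

- We have $\langle0|Q'=0$, since $\mathcal F_\theta$ has no vector of degree $0$ and ghost number $-1$.
- If $\deg y\ge0$, then $\langle0|\psi_y^*=0$.
- If $\deg y<0$, then $\chi(y)=f(y)$ for all $\chi\in\mathfrak s$, because $\chi-f\in\mathfrak n$.

By (F2), $\hat S_i-S_i=QY_i$ for some $\eta$-eigenvector $Y_i\in C$. So the modes of $\hat S_i$ and $S_i$, applied to a cocycle, differ by a coboundary. Hence $\phi:\Psi\to R\otimes V$ is $Z$-linear. By Lemma 3.1 it kills $J\Psi$, and the induced map is $R$-linear.

Let $a\in L_{<0}\mathfrak b_-$. The fermionic part of $\hat a$ has negative degree, so $\langle0|$ kills its image. Also $f(a)=0$. Therefore $\phi(\hat aD)$ vanishes at the point $f\in\mathfrak s$.

The terms of $\tilde v-v$ have the same energy as $v$ and greater height, so they have negative degree. They lie in the sum of the spaces $\hat aD^0$. Thus $\phi(\tilde v)(f)=v$.

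By the graded Nakayama lemma, $\Psi/J\Psi\to R\otimes V$ is surjective. Both sides are free $R$-modules of rank $\dim V$, so it is bijective. ∎

## 5. Proof of Theorem A

Recall that $\Lambda=m(\mu+\rho_0)$. We write $v_\mu$ for $v_\mu\otimes|0\rangle$. It spans the energy-zero part of $\Psi$.

**Lemma 5.1.** *The zero modes of the currents $\hat h$, for $h\in\mathfrak h_0$, act on $v_\mu$ with weight $\Lambda/m-\rho$.*

*Proof.* Choose a basis of $\mathfrak n$ consisting of vectors $a\in\mathfrak g_{k_a}$, with $0\le k_a<m$ and $\mathfrak h_0$-weights $\alpha_a$. The smallest $n$ with $at^n\in L_{\ge0}$ is $n_a=k_a/m-\alpha_a(x)$. The fermion two-point function is
$$\langle0|\psi_a(t)\psi^*_a(t')|0\rangle=\frac{(t'/t)^{n_a}}{t-t'}=\frac1{t-t'}-\frac{n_a}{t'}+O(t-t').$$
So the fermions contribute the weight $-\sum n_a\alpha_a$.

The module $\mathbb V$ contributes $\mu-(x,\cdot)-\kappa$, and $(x,\cdot)=\sum\alpha_a(x)\alpha_a$. The sum of the two contributions and $\rho=\frac12\sum\alpha_a$ is therefore
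$$\mu-\kappa+\sum_a\big(\tfrac12-\tfrac{k_a}m\big)\alpha_a .$$
The terms with $k_a=0$ give $\rho_0$. The others give $\kappa$, because $\mathfrak n\cap\mathfrak g_k$ is dual to $\mathfrak n_-\cap\mathfrak g_{m-k}$. ∎

All heights in $D^0$ are $\le0$, and $Z$ does not raise height. The height-zero part of $D^0$ is $U(L_{<0}\mathfrak h)v_\mu\cong\pi$. By (F3), (4) and Lemma 5.1, projection to this part is a $Z$-linear map
$$\operatorname{pr}:\Psi\to\pi,\qquad v_\mu\mapsto1,$$
where $Z$ acts on $\pi$ through $M_\Lambda$.

**Lemma 5.2.** *The operators $u_{i,0}-P_i(\Lambda)$ are locally nilpotent on $\Psi$.*

*Proof.* Their generalized eigenspaces are graded $Z$-module summands of $\Psi$. By Nakayama's lemma, each nonzero summand survives in $\Psi\otimes_{Z^+}\mathbb C$.

By Proposition 4.2 this quotient is $V$. The $u_{i,0}$ act on it by $\mathfrak g_0$-endomorphisms, hence by scalars. Applying $\operatorname{pr}$ to $u_{i,0}v_\mu$ shows that these scalars are $P_i(\Lambda)$. ∎

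**Lemma 5.3.** *Let $0\ne\xi\in\Psi$ be homogeneous, and let $-j$ be the greatest height occurring in $\xi$. There is an element $\beta$ of height $j$, the $\eta$-average of an element of the root lattice, such that $\Lambda'=\Lambda-m\beta$ has the following properties:*

- *$\Lambda'\in W\Lambda$;*
- *at least $\ell$ roots $\gamma\in\Sigma^+_{\Lambda'}$ satisfy $\gamma(\Lambda')>0$.*

*Proof.* Consider the subquotient of $D^0$ of height $-j$. The algebra $Z$ acts on it through the height-zero components of the $\hat S_i$. It has the form $U(L_{<0}\mathfrak h)\otimes Y$, where $Y$ is the part of height $-j$ in $U(L_{<0}\mathfrak n_-)V=U(L\mathfrak n_-)V$.

The modes of the $\hat h$ commute with each other. Those of nonnegative degree preserve $Y$, so they act on that factor alone.

Write the image of $\xi$ as $\sum\xi_s\otimes y_s$, using a homogeneous weight basis $\{y_s\}$ of $Y$. Choose $s$ with $\xi_s\ne0$ and $\deg y_s$ minimal. The zero modes act on $y_s$ with weight $\Lambda/m-\rho-\beta$, for an element $\beta$ of the stated form. The positive modes raise the degree in $Y$. Hence, for $F\in Z$, the coefficient of $y_s$ in $F\xi$ is $M_{\Lambda'}(F)\,\xi_s$. Since $\pi$ is a domain,
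$$\operatorname{Ann}_Z(\xi)\subset\ker M_{\Lambda'}.\tag{7}$$
With Lemma 5.2 this gives $P_i(\Lambda')=P_i(\Lambda)$ for all $i$, so $\Lambda'\in W\Lambda$.

By (7), the submodule $Z\xi\subset\Psi$ surjects onto a shifted copy of $M_{\Lambda'}(Z)$. Compare Lemma 2.2(a) with (6), and divide by $H(q)$. For $0<q<1$ we obtain
$$q^{E(\xi)}\prod_{\gamma\in\Sigma^+_{\Lambda'},\ \gamma(\Lambda')>0}(1-q^{\gamma(\Lambda')})\ \le\ H_V(q)\prod_{\alpha\in\Delta_0^+}(1-q^{\operatorname{ht}\alpha}).$$
The right side vanishes to order $\ell$ at $q=1$. So the product on the left has at least $\ell$ factors. ∎

From now on assume that $V$ is non-resonant.

**Proposition 5.4.** *The weight $\Lambda$ is positive, and $\operatorname{pr}$ is injective. Hence $\Psi$ is a module over $Z_\Lambda/I_\Lambda$.*

*Proof.* Apply Lemma 5.3 to $v_\mu$, for which $\beta=0$. Since $|\Sigma_\Lambda^+|=\ell$, the weight $\Lambda$ is positive.

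Suppose that $\xi\neq0$ is a homogeneous element of $\ker\operatorname{pr}$. Then $j>0$ in Lemma 5.3, so $\beta\ne0$. By Lemma 2.3, the set $\Sigma^+_{\Lambda'}$ has exactly $\ell$ elements. By Lemma 5.3, $\Lambda'$ is then positive. This contradicts Lemma 2.3.

The last assertion follows from Lemma 2.2(b). ∎

*End of the proof.* Choose $n_0$ larger than all $d_i$ and all $\gamma(\Lambda)$. Set the variables $u_{i,n}$ with $n>n_0$ equal to zero in $Z^+$, in $Z_\Lambda/I_\Lambda$ and in $\Psi$. Call the results $Z'$, $O'$ and $\Psi'$.

By Lemma 2.2(b), $O'$ is a finitely generated graded polynomial ring. There are $\ell$ low variables and $\ell$ equations, so $\dim O'=\dim Z'$.

By Proposition 4.1, the graded $O'$-module $\Psi'$ is finite and free over $Z'$. Its depth is therefore $\dim O'$. By the Auslander–Buchsbaum formula, $\Psi'$ is free over $O'$.

Now divide by $J$ and use Proposition 4.2. We find that $R\otimes V$ is a nonzero free module over $O'/JO'=\mathbb C[X_\Lambda]$. In particular the action is faithful, so Lemma 3.1 gives $\mathcal B_\theta(V)=\mathbb C[X_\Lambda]$.

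This ring is a direct summand of $R\otimes V$, so it is finite and free over $R$. It is presented over $R$ by $\ell$ variables and $\ell$ equations, so it is a complete intersection. Lemmas 2.1 and 2.2(b) give the degrees, and hence the Poincaré polynomial. This proves (1) and (2).

Each fibre of $X_\Lambda\to\mathfrak s$ is an Artinian complete intersection. Its local rings therefore have one-dimensional socles, and (3) follows from (2). ∎

Non-resonance cannot simply be dropped. Take $\mathfrak{sl}_2$, $m=2$, and $\mu$ a positive integer. Then $\mathcal B_\theta(V)=R$, whereas $X_\Lambda$ is supported at one point by Theorem B(3).

## 6. Proof of Theorem B

Put $\Lambda=\lambda+\rho$.

**Part (1).** By Theorem A with $m=1$, the algebra $\mathcal B^\lambda$ is the ring of functions on log-free opers with $u_i(0)=P_i(\Lambda)$ and $\deg u_i\le d_i$, with no equivariance condition.

The construction in §3 is compatible with $\eta$, and $\bar u_{i,n}$ has degree $n$. So $\iota(\bar u_{i,n})=\zeta^n\epsilon_i^{-1}\bar u_{i,n}$. Passing to coinvariants imposes exactly the equivariance condition in (1).

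**Part (2).** Let $\mathcal B_f^\lambda$ be the fibre of $\mathcal B^\lambda$ over $0\in\mathfrak c$. By Theorem A with $m=1$, the map $F\mapsto F(f)v_\lambda$ identifies it with $V_\lambda$. In degree $k$ it identifies $\iota$ with $\zeta^k\eta$. So the trace of $\iota$ on $\mathcal B^\lambda_f$ is $\tau_\lambda$.

The ring $\mathcal B^\lambda_f$ is a complete intersection. Its equations are the coordinates of the $r_n$ in (2), taken for $m=1$, and these depend $\eta$-equivariantly on $u$. So the equations span a copy of $\check{\mathfrak n}$, graded by $\Lambda$, on which $\iota$ acts as $\check\theta_\Lambda$. By the proof of Lemma 2.1, the variables span a copy of $\check{\mathfrak n}$, graded by $\rho$, on which $\iota$ acts as $\check\theta_\rho$.

The Koszul resolution now gives the graded trace of $\iota$ as
$$\frac{\det(1-q^{\operatorname{ad}\Lambda}\check\theta_\Lambda\mid\check{\mathfrak n})}{\det(1-q^{\operatorname{ad}\rho}\check\theta_\rho\mid\check{\mathfrak n})}.\tag{8}$$
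This polynomial has value $\tau_\lambda$ at $q=1$, and it vanishes there to order $|\Sigma_\Lambda^+|-\ell$. This proves the first assertion.

Suppose that $|\Sigma_\Lambda^+|=\ell$. Then $\mathcal B^\lambda_\iota$ is finite over $R$ and is presented by $\ell$ variables and $\ell$ equations. Hence it is a complete intersection, free over $R$, with Poincaré polynomial $\mathcal P_\Lambda$.

For $m=2$, the numerator and denominator of (8) contain equally many factors of the form $1+q^k$. These cancel at $q=1$, so $\mathcal P_\Lambda(1)=\tau_\lambda$.

**Part (3).** Let $\nabla$ be a closed point of $X_\Lambda$, and let $\check G$ be the adjoint group of $\check{\mathfrak g}$. The image of $\nabla$ in $\mathfrak c$ is the class of
$$y_\infty=p+\sum_iu_{i,d_i}p_i.$$
By the proof of Lemma 2.2(b), an equivariant $g\in\check G[[z]]$ takes $\nabla$ to $z\partial_z+\Lambda$. Then $\Phi=z^\Lambda g$ takes $\nabla$ to $z\partial_z$.

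For a representation $U$ of $\check G$, put
$$N=\{s\in U[z^{\pm1}]:\Phi s\in U[[z]]\}.$$
This is a free $\mathbb C[z]$-module, stable under $\partial=z^{-1}\nabla$. The map $s\mapsto(\Phi s)(0)$ identifies $N/zN$ with $U$.

At infinity we have
$$z^\rho\,\partial\, z^{-\rho}=\partial_z+y_\infty+O(z^{-1}).$$
So $\partial$ preserves the finite-dimensional spaces $N_k=\{s\in N:z^\rho s=O(z^k)\}$. For large $k$ it acts on $N_k/N_{k-1}\cong U$ as $y_\infty$.

Thus $\partial$ is locally finite on $N$, and $[\partial,z]=1$. Kashiwara's lemma for the Weyl algebra gives
$$N=\mathbb C[z]\otimes\bigoplus_{a\in\mathbb C}\ker(\partial-a).$$
The second factor maps isomorphically to $N/zN=U$. So $\partial$ defines a semisimple endomorphism of $U$. These endomorphisms are natural in $U$ and satisfy the Leibniz rule on tensor products. They therefore come from one semisimple element $y\in\check{\mathfrak g}$.

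The filtration by the $N_k$ and the filtration by polynomial degree agree up to a bounded shift. Counting eigenvalues of $\partial$ as $k\to\infty$ shows that $y$ and $y_\infty$ have the same eigenvalues, with multiplicities, on every $U$. Hence they have the same image in $\mathfrak c$.

Finally take $U=\check{\mathfrak g}$, and put $(\sigma s)(z)=\eta\, s(\zeta^{-1}z)$. This operator commutes with $\nabla$, so $\sigma\partial\sigma^{-1}=\zeta\partial$. Equivariance of $g$ gives
$$(\Phi\sigma s)(z)=\check\theta_\Lambda\big((\Phi s)(\zeta^{-1}z)\big).$$
So $\sigma$ preserves $N$ and acts on $N/zN$ as $\check\theta_\Lambda$. Therefore $\check\theta_\Lambda y=\zeta y$.

**Part (4).** Suppose that the support contains a regular semisimple point. By (3), this point is represented by an element $y$ with $\check\theta_\Lambda y=\zeta y$. Since $\mathcal B^0_\iota=R$, part (3) for $\lambda=0$ shows that some conjugate $\theta'$ of $\check\theta_\rho$ also satisfies $\theta'y=\zeta y$.

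The automorphisms $\theta'$ and $\check\theta_\Lambda$ differ by an inner automorphism fixing $y$. So they agree on the Cartan subalgebra $\check{\mathfrak g}^y$. Both have order $m$. Both permute the root spaces in orbits of size $m$, because no root vanishes on $y$.

Their fixed subalgebras therefore have equal dimension. Both have rank $\dim\mathfrak h_0$, so $|\Sigma^+_\Lambda|=\ell$. By (2), $\tau_\lambda\neq0$.

For $m=2$, the regular class of $\rho^\vee$ lies in $\operatorname{Spec}R$, since $-\eta\rho^\vee=w_0\rho^\vee$. So if $\tau_\lambda=0$, the support is a proper closed subset of $\operatorname{Spec}R$. ∎

## 7. Proof of Theorem C, and examples

The scheme $X_\Lambda$ depends only on the $W$-orbit of $\Lambda$. By Theorems A and B(1), it is enough to find $w\in W^\eta$ such that $\Lambda=w(\lambda+\rho)$ satisfies
$$|\Sigma_\Lambda^+|=\ell,\qquad \langle\Lambda,\alpha^\vee\rangle\in m\mathbb Z_{>0}\quad\text{for all }\alpha\in\Delta_0^+.$$

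In case (ii), choose $w$ carrying the positive roots of the given subsystem onto $\Delta_0^+$. Both conditions then hold.

In case (i), identify $\check{\mathfrak g}$ with $\mathfrak g$ using the pinnings. Freeness and Theorem B(3) show that $\check\theta_{\lambda+\rho}$ negates a regular semisimple element. So it is a quasi-split involution. Such an involution is unique in its inner class up to inner conjugacy [AV, Theorem 6.14], so it is conjugate to $\theta$.

We may choose the conjugating element to normalize $\mathfrak h_0$ and to match the positive roots of the two fixed subalgebras. It then normalizes $\mathfrak h$. Since $\mathfrak h_0$ contains regular elements, it gives an element $w\in W^\eta$, and $\Sigma^+_\Lambda=\Delta_0^+$.

It remains to show that $\langle\Lambda,\alpha^\vee\rangle$ is even for $\alpha\in\Delta_0^+$. Let $\alpha$ be the restriction of the root $\tilde\alpha$ of $\mathfrak g$.

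If $\eta\tilde\alpha\ne\tilde\alpha$, then $\alpha^\vee$ is $\tilde\alpha^\vee+\eta\tilde\alpha^\vee$ or twice this. The pairing is even because $\Lambda$ is integral and $\eta$-fixed.

If $\eta\tilde\alpha=\tilde\alpha$, the root vector is fixed by both $\theta$ and $\check\theta_\Lambda$. So $\langle\Lambda,\alpha^\vee\rangle\equiv\operatorname{ht}\tilde\alpha\pmod 2$. If this height were odd, $\eta$ would negate the root vector. That happens only in type $A_{2k}$ with $\eta\neq1$, where all $\eta$-fixed roots have even height. ∎

By Weyl's dimension formula, the rank $c$ in Theorem C depends only on $\mathfrak g$ and $\theta$. In simply laced types it can be computed at $\lambda=0$, where it is the dimension of the $\mathfrak g_0$-module with highest weight $w\rho/m-\rho_0$.

For $\eta=1$, this is the constant in the formula of Nadimpalli, Pattanayak and Prasad [NPP] for characters at principal torsion elements. Theorem C lifts that formula to an isomorphism of algebras, and identifies the constant as the rank of a free module.

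**Corollary 7.1.** *In case (i), let $\chi\in\mathfrak s$ be regular semisimple, with $\operatorname{ad}\chi$ having real eigenvalues. Then $\mathcal B_\theta(V)$ acts diagonalizably at $\chi$. It has exactly $\tau_\lambda$ joint eigenspaces, each of dimension $c$.*

*Proof.* The fibre of $\mathcal B^\lambda$ at such a point is a product of copies of $\mathbb C$ [FFR, §3.2]. So the fibre of its quotient $\mathcal B^\lambda_\iota$ is also such a product. Now apply Theorems A and B(2). ∎

For $m=2$ and $\eta=1$, in any type, Theorem B likewise gives exactly $\mathcal D^\lambda(-1)$ fixed points in each real regular fibre. Under the identification of the fibre with the crystal of $V_\lambda$ [HKRW], this is Stembridge's $q=-1$ count [Ste], as anticipated in [E1].

**Example 1: the quantum Manakov top.** Let $\mathfrak g=\mathfrak{sl}_n$ with $n\ge3$, $m=2$ and $\eta\ne1$. Then $\mathfrak g_0=\mathfrak{so}_n$, and $\mathfrak g_1$ is the space of traceless symmetric matrices. Put $k=\lfloor n/2\rfloor$. For integers $a_1\ge\dots\ge a_k\ge0$, Theorem C matches
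$$\lambda=(a_1,\dots,a_k,(0),-a_k,\dots,-a_1)\quad\text{with}\quad\mu=(a_1+\tfrac12,\dots,a_k+\tfrac12).$$
For even $n$ the last entry of $\mu$ may also be negated. This covers every spinorial representation, with $c=2^{\lfloor(n-1)/2\rfloor}$.

If $n=2k+1$ and $\mu$ is integral, then $\check\theta_\Lambda$ has fixed algebra $\mathfrak{sp}_{2k}$, which has the same dimension as $\mathfrak{so}_{2k+1}$. So Theorem A applies to these representations too. Here $c$ is independent of $\mu$, and the trivial representation shows that $c=1$. The Manakov Hamiltonians therefore act cyclically on every irreducible representation of $SO(2k+1)$, at every $\chi\in\mathfrak s$.

For a direct check, take the adjoint representation of $\mathfrak{sl}_3$. Hausel's presentation [H1] gives
$$\mathcal B^\lambda_\iota=\mathbb C[c_2,c_3,N_1]/(N_1^2+12c_2).$$
Theorem C identifies this with the algebra of the asymmetric top of spin $3/2$. The relation is the classical fact that the traceless Hamiltonian of this top squares to a scalar. The rank $c=2$ is Kramers degeneracy.

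**Example 2: $E_8$ with $m=2$.** Here $\mathfrak g_0=\mathfrak{so}_{16}$. A module $V$ is non-resonant exactly when its weights lie outside the $E_8$ lattice. These are the genuine $K$-types of the nonlinear double cover of split $E_8$.

For each of them $2(\mu+\rho_0)$ is regular and integral, so each arises in Theorem C. Lemma 2.1 and the exponents of $E_8$ and $D_8$ give
$$c=\frac{0!\,3!\,5!\,6!\,8!\,9!\,11!\,14!}{1!\,3!\,5!\,7!\,7!\,9!\,11!\,13!}=16.$$

**Example 3: type $A$ and any $m$.** Let $\mathfrak g=\mathfrak{sl}_{mk}$ and $\eta=1$, so that $\mathfrak g_0=\mathfrak s(\mathfrak{gl}_k^{\oplus m})$. By Theorem B(2), $\tau_\lambda\ne0$ exactly when the entries of $\lambda+\rho$ are equidistributed modulo $m$. Then hypothesis (ii) holds and $c=1$.

Up to a central character, $V$ is the tensor product of the representations indexed by the $m$-quotient of $\lambda$. So the fibre of $\mathcal B_\iota^\lambda$ at zero puts a complete intersection ring structure on that tensor product.

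## References

- [ACL] T. Arakawa, T. Creutzig, A. Linshaw, *W-algebras as coset vertex algebras*, Invent. Math. 218 (2019).
- [AF] T. Arakawa, E. Frenkel, *Quantum Langlands duality of representations of W-algebras*, Compos. Math. 155 (2019).
- [AV] J. Adams, D. Vogan, *L-groups, projective representations, and the Langlands classification*, Amer. J. Math. 114 (1992).
- [E1] M. Elkner, *On involutions of minuscule Kirillov algebras induced by real structures*, arXiv preprint, November 2024.
- [E2] M. Elkner, *Automorphisms of medium algebras and quasi-anisotropic real affine Grassmannians*, arXiv:2610.18170.
- [F] E. Frenkel, *Langlands Correspondence for Loop Groups*, Cambridge University Press, 2007.
- [FB] E. Frenkel, D. Ben-Zvi, *Vertex Algebras and Algebraic Curves*, 2nd ed., AMS, 2004.
- [FF] B. Feigin, E. Frenkel, *Affine Kac–Moody algebras at the critical level and Gelfand–Dikii algebras*, Int. J. Mod. Phys. A 7, Suppl. 1A (1992).
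- [FFR] B. Feigin, E. Frenkel, L. Rybnikov, *Opers with irregular singularity and spectra of the shift of argument subalgebra*, Duke Math. J. 155 (2010); arXiv:0712.1183.
- [FG] E. Frenkel, D. Gaitsgory, *Weyl modules and opers without monodromy*, Progr. Math. 279 (2010).
- [H1] T. Hausel, *Commutative avatars of representations of semisimple Lie groups*, PNAS 121 (2024); arXiv:2311.02711.
- [H2] T. Hausel, *Mirror symmetry and big algebras, 3: Big algebras and real forms*, lecture at ICMAT, Madrid, April 2023.
- [HKRW] I. Halacheva, J. Kamnitzer, L. Rybnikov, A. Weekes, *Crystals and monodromy of Bethe vectors*, Duke Math. J. 169 (2020).
- [KW] V. Kac, M. Wakimoto, *Quantum reduction in the twisted case*, Progr. Math. 237 (2005).
- [LV] S. Lacroix, B. Vicedo, *Cyclotomic Gaudin models, Miura opers and flag varieties*, arXiv:1607.07397.
- [NPP] S. Nadimpalli, S. Pattanayak, D. Prasad, *Character theory at a torsion element*, arXiv:2504.14684.
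- [P] D. Panyushev, *On invariant theory of θ-groups*, J. Algebra 283 (2005).
- [St] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).
- [Ste] J. Stembridge, *Canonical bases and self-evacuating tableaux*, Duke Math. J. 82 (1996).
- [VY] B. Vicedo, C. Young, *Cyclotomic Gaudin models with irregular singularities*, arXiv:1611.09059.
- [Z] V. Zveryk, *Dynkin automorphism actions on Gaudin algebras*, arXiv:2311.11872.
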